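\documentclass[a4paper]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\renewcommand{\d}{\mathrm d}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\eval}[1]{\langle#1\rangle}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\modular}{mod}
\renewcommand{\mod}{\modular}
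\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{The modular class and the invariant cohomology of a Poisson action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe how the modular class behaves under an arbitrary Poisson action of a compact Poisson-Lie group. We prove two conjectures of Ginzburg: invariant Poisson cohomology always injects into Poisson cohomology in degree one, and the two agree in all degrees when the action has a moment map. For the standard structure on a compact semisimple group we prove the converse of the second statement, and we show that every Poisson action on a unimodular Poisson manifold is hamiltonian.
\end{abstract}

\maketitle

\section*{Introduction}

A Poisson manifold $(M,\pi)$ is unimodular if some volume form is preserved by all hamiltonian flows. The obstruction is the modular class $\mod(M)\in H^1_\pi(M)$ (\cite{Weinstein}). Caseiro and Fernandes \cite{CF} studied what happens to this class under reduction. To a proper and free Poisson action of a Poisson-Lie group $G$ they attached a class $\mod(M,G)$, which maps to both $\mod(M)$ and $\mod(M/G)$. For a hamiltonian action they found a class $\mod_G(M)$, which maps to both $\mod(M)$ and $\mod(M//G)$. They proved that these two classes vanish when $M$ is unimodular, provided $G$ is compact and acts \emph{by Poisson diffeomorphisms}.

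The last hypothesis has a cohomological origin. For any Poisson action, the $G$-invariant multivector fields form a subcomplex of the Poisson complex (\cite{Lu2}), so there is a map
\begin{equation}\label{eq:map}
H^\bullet_\pi(M;G)\longrightarrow H^\bullet_\pi(M).
\end{equation}
If $G$ is compact and preserves $\pi$, averaging shows that \eqref{eq:map} is injective. A general Poisson action does not preserve $\pi$, and averaging does not commute with the differential. For compact $G$ there are two conjectures about \eqref{eq:map}. The first, attributed to Ginzburg and recorded as open in \cite[Section 3.2]{CF}, says that it is always injective in degree one. The second (see \cite{G2} and \cite[Remark 4.14]{G1}) says that it is surjective when the action has a moment map. In this paper we prove both, and we replace the vanishing results of \cite{CF} by necessary and sufficient conditions.

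The paper is organized as follows. Unless stated otherwise, $G$ is a compact connected Poisson-Lie group, and actions need not be free. In Section \ref{sec:averaging} we show that the failure of averaging is measured by the adjoint character $\chi\in\gg$ of the dual Lie algebra $\gg^*$. Its infinitesimal generator $\chi_M$ is a Poisson vector field. In Section \ref{sec:hamiltonians} we prove the first conjecture:

\begin{thm}\label{thm:A}
For any Poisson action $G\times M\to M$, the map \eqref{eq:map} is injective in degree one. In fact, if $X_h$ is $G$-invariant then $X_h=X_{\bar h}$, where $\bar h$ is the average of $h$.
\end{thm}

We also show that injectivity can fail in every degree $\geq3$. We do not know whether it always holds in degree two.

In Section \ref{sec:moment} we turn to moment maps in the sense of Lu. Let us say that $G$ is of \textbf{complex type} if $\gg$ is semisimple and $\chi$ has a non-zero component in each simple ideal. The Lu-Weinstein structure \cite{LW} on any compact semisimple group is of complex type. We prove a stronger form of the second conjecture, together with a converse:

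\begin{thm}\label{thm:B}
If a Poisson action $G\times M\to M$ has a moment map, equivariant or not, then \eqref{eq:map} is an isomorphism in all degrees. If $G$ is of complex type, the following are equivalent:
\begin{enumerate}[(i)]
\item the action has an equivariant moment map;
\item the map \eqref{eq:map} is an isomorphism in all degrees;
\item $\mod(M)$ lies in the image of \eqref{eq:map};
\item the single vector field $\chi_M$ is hamiltonian.
\end{enumerate}
\end{thm}

So unimodularity alone can force a moment map to exist, and we determine exactly for which groups it does:

\begin{thm}\label{thm:C}
The group $G$ is of complex type if and only if every Poisson action of $G$ on a unimodular Poisson manifold has an equivariant moment map.
\end{thm}

In Section \ref{sec:reduction} we return to reduction. Every Poisson action of $G$ has an \textbf{invariant modular class} $\mod_\inv(M)\in H^1_\pi(M;G)$, which maps to $\mod(M)+\frac12[\chi_M]$ under \eqref{eq:map}. We show that:

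\begin{thm}\label{thm:D}
For any Poisson action $G\times M\to M$:
\begin{enumerate}[(i)]
\item $\mod_\inv(M)=0$ if and only if $\mod(M)=-\frac12[\chi_M]$;
\item $\mod(M)=0$ if and only if $\mod_\inv(M)=0$ and $[\chi_M]=0$;
\item if the action is free, then $\mod_\inv(M)$ maps to $\mod(M/G)$, and $\mod(M,G)=0$ if and only if $\mod(M)=0$ and $\gg^*$ is unimodular.
\end{enumerate}
\end{thm}

For actions by Poisson diffeomorphisms one has $\chi=0$, and we recover the result of \cite{CF}. Finally, we observe that for proper and free hamiltonian actions $\mod_G(M)=0$ is equivalent to $\mod(M)=0$ for every connected Poisson-Lie group, compact or not.

Several ingredients come from earlier work. The splitting of $\pi$ in Section \ref{sec:averaging} and the description of moment maps as maps into a homogeneous space of the double belong to quasi-Poisson geometry (\cite{AK}). The class $\mod_\inv(M)$ is the analogue of the quasi-Poisson modular class of \cite[Section 4]{AKM}. The isotropic subspaces of Section \ref{sec:hamiltonians} are modeled on Drinfeld's Lagrangian subalgebras (\cite{Drinfeld,Lu2}), and Lemma \ref{lem:rigid} is in the spirit of the Mautner phenomenon (\cite{Mautner}). The use of contractions as homotopies in Section \ref{sec:moment} follows \cite{G2,G1}. Moment maps are known to exist on simply connected symplectic manifolds (\cite{Lu1}); see \cite{G2,EN} for other existence and uniqueness results. The reduction theorems of \cite{CF} were revisited from the point of view of Dirac geometry in \cite{Caseiro}.

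\tableofcontents

\section{Poisson actions and averaging}\label{sec:averaging}

We follow the conventions $X_h=\pi^\sharp\d h=\{h,\cdot\}=-\d_\pi h$ and $\d_\pi=[\pi,\cdot]$. By a volume form $\mu$ we mean a smooth positive density. Its modular vector field is given by $X_\mu(f)=\dv_\mu X_f$, and $\mod(M)=[X_\mu]$. Infinitesimal generators are $\xi_M(x)=\frac{\d}{\d t}\big|_0\exp(-t\xi)x$, so that $[\xi_M,\eta_M]=[\xi,\eta]_M$. The normalized Haar measure of $G$ is $\d g$.

\subsection{The adjoint character}

Fix an invariant inner product $(\cdot,\cdot)$ on $\gg$, which we use to identify $\gg^*$ with $\gg$, and an orthonormal basis $\{e_a\}$. Write $\gg=\zz\oplus\gg_1\oplus\dots\oplus\gg_n$, with $\zz$ the center and $\gg_i$ the simple ideals.

The right trivialization of the Poisson tensor $\pi_G$ is a cocycle $G\to\wedge^2\gg$. Since $G$ is compact, it is a coboundary. Hence
\[ \pi_G=r^R-r^L,\qquad r=\sum_a e_a\otimes Re_a\in\wedge^2\gg, \]
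for a skew-symmetric map $R:\gg\to\gg$. The cobracket is $\xi\mapsto-\ad_\xi r$, so the bracket of $\gg^*$ is $[\xi,\eta]_*=-[R\xi,\eta]-[\xi,R\eta]$. Taking traces gives $\tr[\xi,\cdot]_*=(\chi,\xi)$, where
\[ \chi=\sum_a[e_a,Re_a]. \]
Thus $\chi$ is the adjoint character of $\gg^*$. Since it vanishes on $[\gg^*,\gg^*]_*$, we have $\ad_\chi r=0$. We will often use the identity $\sum e_a\otimes Re_a=-\sum Re_a\otimes e_a$.

Up to a non-zero factor, the Schouten bracket $[r,r]$ is the $3$-form
\[ \Phi(\xi,\eta,\zeta)=([R\xi,R\eta],\zeta)+([R\eta,R\zeta],\xi)+([R\zeta,R\xi],\eta). \]
The Jacobi identity for $\pi_G$ says that $\Phi$ is invariant. It also vanishes on $\wedge^3\zz$, so it is a linear combination of the Cartan forms of the $\gg_i$. In other words,
\begin{equation}\label{eq:YB}
[R\xi,R\eta]-R([R\xi,\eta]+[\xi,R\eta])=C[\xi,\eta],
\end{equation}
where $C$ is zero on $\zz$ and is a scalar $c_i$ on $\gg_i$. The next lemma is the only part of the classification of compact Poisson-Lie groups (\cite{LS}) that we need, and we prove it directly.

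\begin{lem}\label{lem:c}
For each $i$ one has $c_i\geq0$, and $c_i=0$ if and only if the $\gg_i$-component of $\chi$ vanishes.
\end{lem}

\begin{proof}
The restriction of $\Phi$ to $\gg_i$ and the $\gg_i$-component of $\chi$ depend only on the compression of $R$ to $\gg_i$. So we may assume $\gg=\gg_i$. Let $T=\sum_{a,b}([Re_a,Re_b],[e_a,e_b])$. By cyclic symmetry,
\[ c_i\sum_{a,b}|[e_a,e_b]|^2=\sum_{a,b}\Phi(e_a,e_b,[e_a,e_b])=3T. \]
On the other hand, the Jacobi identity gives
\[ T+\sum_{a,b}([Re_b,e_a],[Re_a,e_b])+\sum_{a,b}([e_a,Re_a],[Re_b,e_b])=0. \]
The first sum equals $T$, by skew-symmetry of $R$, and the second equals $-|\chi|^2$. Hence $2T=|\chi|^2$.
\end{proof}

Let $\gg_+$ be the sum of the $\gg_i$ with $c_i>0$, and let $\gg_0$ be its centralizer, so that $\gg=\gg_0\oplus\gg_+$. The corresponding connected subgroups $G_0$ and $G_+$ are compact and normal. Since $\chi\in[\gg,\gg]$, the lemma shows that $\chi\in\gg_+$, and that $G$ is of complex type exactly when $\gg_0=0$.

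\subsection{The averaging formula}

An action $G\times M\to M$ is Poisson if $\pi(gx)=g_*\pi(x)+(o_x)_*\pi_G(g)$, where $o_x(g)=gx$. The last term equals $r_M(gx)-g_*(r_M(x))$. So the action is Poisson if and only if
\begin{equation}\label{eq:split}
\pi=Q+r_M,\qquad\text{with $Q$ a $G$-invariant bivector field.}
\end{equation}
From now on we fix such an action. Since $\ad_\chi r=0$, the vector field $\chi_M$ is Poisson. Define $j:T^*M\to\gg$ by $(j\al,\xi)=\al(\xi_M)$. Then
\begin{align}
\pi^\sharp\al&=Q^\sharp\al+(Rj\al)_M,\label{eq:sharp}\\
\d_\pi P&=[Q,P]-\sum_a(Re_a)_M\wedge\Lie_{(e_a)_M}P,\qquad P\in\X^\bullet(M).\label{eq:dpi}
\end{align}
In particular, on invariant multivector fields $\d_\pi=[Q,\cdot]$. We write $\overline P=\int_Gg_*P\,\d g$ for the average of $P$.

\begin{lem}\label{lem:average}
For any multivector field $P$ one has $\overline{\d_\pi P}=\d_\pi\overline P+\overline{\chi_M\wedge P}$. In particular, for any function $h$,
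\begin{equation}\label{eq:average}
\overline{X_h}=X_{\bar h}-\overline{h\chi_M}.
\end{equation}
\end{lem}

\begin{proof}
Averaging commutes with $[Q,\cdot]$. It also annihilates
\[ \sum_a\Lie_{(e_a)_M}\big((Re_a)_M\wedge P\big)=\chi_M\wedge P+\sum_a(Re_a)_M\wedge\Lie_{(e_a)_M}P. \]
Now use \eqref{eq:dpi}.
\end{proof}

Exponentiating before averaging makes the error term cancel in one useful case.

\begin{lem}\label{lem:exp}
Suppose $X_h=Z+t\chi_M$, where $Z$ is invariant and $t\neq0$ is a real number. Then
\[ Z=X_q,\qquad q=-t\log\overline{e^{-h/t}}\in C^\infty(M)^G. \]
In particular, $\chi_M$ is hamiltonian.
\end{lem}

\begin{proof}
For $F=e^{-h/t}$ we have $X_F=-FZ/t-F\chi_M$. Averaging and comparing with \eqref{eq:average} gives $X_{\overline F}=-\overline FZ/t$.
\end{proof}

As $t\to0^-$, the expression for $q$ tends to the maximum of $h$ along the orbits, which need not be smooth. The case $t=0$ is Theorem \ref{thm:A}, and it needs a different argument.

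\subsection{The invariant modular class}

Let $\mu$ be an invariant volume form. Then $Z_\mu(f):=\dv_\mu(Q^\sharp\d f)$ defines an invariant vector field. By \eqref{eq:sharp},
\[ X_\mu(f)=Z_\mu(f)+\sum_a(Re_a)_M(e_a)_Mf=Z_\mu(f)+\tfrac12\sum_a[Re_a,e_a]_Mf, \]
that is,
\begin{equation}\label{eq:Z}
Z_\mu=X_\mu+\tfrac12\chi_M.
\end{equation}
Hence $Z_\mu$ is Poisson. For an invariant function $f$ we have $Z_{e^f\mu}=Z_\mu-X_f$, so the following class does not depend on $\mu$.

\begin{defn}
The \textbf{invariant modular class} of the Poisson action is $\mod_\inv(M):=[Z_\mu]\in H^1_\pi(M;G)$.
\end{defn}

\section{Invariant hamiltonians}\label{sec:hamiltonians}

In this section we prove Theorem \ref{thm:A}. The restriction of a hamiltonian to an orbit gives a function on $G$. We will see that this function is preserved by so many dressing vector fields that the error term in \eqref{eq:average} vanishes.

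\subsection{Dressing vector fields}

Let $\dd=\gg\oplus\eps\gg$, with bracket and invariant pairing
\begin{align*}
[\xi+\eps y,\xi'+\eps y']&=[\xi,\xi']-C[y,y']+\eps([\xi,y']+[y,\xi']),\\
\eval{\xi+\eps y,\xi'+\eps y'}&=(\xi,y')+(y,\xi').
\end{align*}
By \eqref{eq:YB}, the map $y\mapsto\eps y-Ry$ identifies $\gg^*$ with a Lagrangian subalgebra $\bb\subset\dd$ complementary to $\gg$. So $\dd$ is the Drinfeld double. The projection onto $\gg$ along $\bb$ is
\[ p(\xi+\eps y)=\xi+Ry. \]
The Lie algebra $\dd$ is the orthogonal sum of the ideals $\zz\oplus\eps\zz$ and $\dd_i=\gg_i\oplus\eps\gg_i$. If $c_i>0$, then $\dd_i\simeq\gg_i\otimes\Cc$ is a simple real Lie algebra, with compact real form $\gg_i$. We write $\pr_i:\dd\to\dd_i$ for the projection.

The group $G$ acts on $\dd$ by $\Ad$ on both summands. Put $R_g=\Ad_g R\Ad_g^{-1}$. To $v=\xi+\eps y\in\dd$ we associate the vector field on $G$
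\[ V_v(g)=\big(p\Ad_g^{-1}v\big)^L(g)=(\xi+R_gy)^R(g). \]
Note that $V_\xi=\xi^R$ for $\xi\in\gg$.

\begin{lem}\label{lem:dressing}
One has $[V_v,V_w]=-V_{[v,w]}$. The divergence of $V_v$ with respect to $\d g$ is $\dv V_v(g)=-\eval{\Ad_g\chi,v}$.
\end{lem}

\begin{proof}
Put $\tilde v=\Ad_g^{-1}v$ and $\tilde w=\Ad_g^{-1}w$. The left trivialization of $[V_v,V_w]$ is $[p\tilde v,p\tilde w]-p[p\tilde v,\tilde w]-p[\tilde v,p\tilde w]$. This equals $-p[\tilde v,\tilde w]$, because $[\tilde v-p\tilde v,\tilde w-p\tilde w]\in\bb$. In the right-invariant frame we find
\[ \dv V_v=\sum_a\big(e_a,[e_a,R_gy]-R_g[e_a,y]\big)=\sum_a([R_ge_a,e_a],y)=-(\Ad_g\chi,y). \qedhere \]
\end{proof}

It follows that the flow $\Psi_s$ of $V_v$ satisfies
\begin{equation}\label{eq:flow}
\Psi_s^*V_{\exp(s\ad v)w}=V_w.
\end{equation}
So for every inner automorphism $\gamma\in\Int(\dd)$ there is a diffeomorphism of $G$ carrying $\xi^R$ to $V_{\gamma(\xi)}$ for all $\xi\in\gg$. In particular:
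\begin{equation}\label{eq:span}
\text{the vector fields $V_v$, for $v\in\gamma(\gg)$, span $TG$ at every point.}
\end{equation}

\subsection{A rigidity lemma}

Let $\varphi\in C^\infty(G)$ and $t\in\Rr$. Define $y_g\in\gg$ by $(y_g,\xi)=\xi^R\varphi(g)$, and set
\begin{equation}\label{eq:u}
u_g=t\Ad_g\chi-R_gy_g+\eps y_g\in\dd.
\end{equation}
By Lemma \ref{lem:dressing}, the functions $f_v:=V_v\varphi-t\dv V_v$ satisfy
\begin{equation}\label{eq:cocycle}
f_v(g)=\eval{u_g,v},\qquad V_vf_w-V_wf_v=-f_{[v,w]}.
\end{equation}
Therefore
\[ I:=\{v\in\dd:f_v=0\} \]
is a subalgebra, and $I^\perp$ is the span of the $u_g$. If $t=0$, then $I$ is the stabilizer of the function $\varphi$. If $t\neq0$, it is the stabilizer of the measure $e^{-\varphi/t}\d g$.

\begin{lem}\label{lem:rigid}
Assume that the $u_g$ span an isotropic subspace. Then for each $i$ with $c_i>0$, either $\dd_i\subset I$, or there is $\gamma_i\in\Int(\dd_i)$ such that $\pr_i(I)=\gamma_i(\gg_i)\subset I$.
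\end{lem}

\begin{proof}
Let $E_0=\{f_w:w\in\dd\}$, and let $E_{k+1}$ be spanned by $E_k$ and the functions $V_wF$, with $w\in\dd$ and $F\in E_k$. These subspaces of $C^\infty(G)$ are finite dimensional, and their union $E$ is stable under all $V_w$. Put
\[ \nn=\{v\in\dd: f_v=0,\ V_vE=0\}\subset I. \]
If $v\in\nn$ and $w\in\dd$, then $V_{[v,w]}E=0$, and $f_{[v,w]}=0$ by \eqref{eq:cocycle}. So $\nn$ is an ideal.

Using the supremum norm on $G$, define seminorms on $\dd$ by
\[ N_k(w)=\|f_w\|+\sup\{\|V_wF\|:F\in E_k,\ \|F\|\leq1\}. \]
Their kernels decrease and have intersection $\nn$. We can therefore fix $k$ so that $N_k$ has kernel $\nn$.

Let $v\in I$, let $\Psi_s$ be the flow of $V_v$, and put $w_s=\exp(s\ad v)w$. By \eqref{eq:cocycle},
\[ \frac{\d}{\d s}\Psi_s^*f_{w_s}=\Psi_s^*(V_vf_{w_s}+f_{[v,w_s]})=\Psi_s^*(V_{w_s}f_v)=0, \]
so $\Psi_s^*f_{w_s}=f_w$. Together with \eqref{eq:flow}, this shows that the isometry $\Psi_s^*$ preserves $E_k$ and that $N_k(w_s)=N_k(w)$. Thus $N_k$ is invariant under $\exp(\ad v)$ for all $v\in I$.

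Suppose that $c_i>0$ and $\dd_i\not\subset I$. Since $\dd_i$ is simple, $\dd_i\cap\nn=0$, so $N_k$ is a norm on $\dd_i$. Hence $\exp(\ad\pr_i(I))$ generates a relatively compact subgroup of $\Int(\dd_i)$. By Cartan's theorem (\cite[Ch.~VI, \S2]{Helgason}), every compact subgroup of $\Int(\dd_i)$ is conjugate to a subgroup of the connected subgroup with Lie algebra $\ad\gg_i$. So $\pr_i(I)\subset\gamma_i(\gg_i)$ for some $\gamma_i\in\Int(\dd_i)$.

The subspace $\gamma_i(\gg_i)$ is isotropic and orthogonal to the other ideals, so it lies in $I^\perp$. By hypothesis $I^\perp\subset I$, and the lemma follows.
\end{proof}

\subsection{Injectivity in degree one}

The next lemma shows that hamiltonians on $M$ satisfy the hypothesis of Lemma \ref{lem:rigid}.

\begin{lem}\label{lem:isotropic}
Suppose $X_h=Z+t\chi_M$, where $Z$ is invariant, and either $t=0$ or $Z=0$. Fix $x\in M$ and put
\[ \varphi_x(g)=h(g^{-1}x),\qquad \al_g=\d_x(h\circ g^{-1})\in T^*_xM. \]
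Let $u_g=\xi_g+\eps y_g$ be given by \eqref{eq:u} for $\varphi=\varphi_x$. Then
\begin{equation}\label{eq:relations}
j\al_g=y_g,\qquad Q^\sharp\al_g=Z(x)+(\xi_g)_M(x),
\end{equation}
and the $u_g$ span an isotropic subspace.
\end{lem}

\begin{proof}
The first relation holds because $\xi^R\varphi_x(g)=\al_g(\xi_M(x))$. For the second, push the equation for $X_h$ forward by $g$. Since $g_*\pi=Q+(\Ad_gr)_M$, we get
\[ Q^\sharp\al_g+(R_gy_g)_M(x)=Z(x)+t(\Ad_g\chi)_M(x), \]
as required.

Next, $\al_g(Z)=0$. This is clear if $Z=0$. If $t=0$, then $Z=X_h$ is invariant and $\al_g(Z)=(X_hh)(g^{-1}x)=0$. Therefore, for $g,g'\in G$,
\[ \eval{u_g,u_{g'}}=\al_{g'}((\xi_g)_M)+\al_g((\xi_{g'})_M)=Q(\al_g,\al_{g'})+Q(\al_{g'},\al_g)=0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X_h$ be invariant and fix $x\in M$. By \eqref{eq:average}, it is enough to show that $\overline{h\chi_M}$ vanishes at $x$. Its value there is $m_M(x)$, where
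\[ m=\int_G\varphi_x(g)\Ad_g\chi\,\d g\in\gg. \]

Apply Lemmas \ref{lem:isotropic} and \ref{lem:rigid} with $t=0$, taking $\gamma_i=\mathrm{id}$ when $\dd_i\subset I$. The product $\gamma\in\Int(\dd)$ of the $\gamma_i$ is the identity on $\gg_0$, and $V_v\varphi_x=0$ for all $v\in\gamma(\gg_+)$. Let
\[ \varphi^0(g)=\int_{G_0}\varphi_x(kg)\,\d k. \]
Left translations by $G_0$ are generated by the $V_\xi$ with $\xi\in\gg_0$, and $[\gg_0,\gamma(\gg_+)]=0$. Hence $V_v\varphi^0=0$ for all $v\in\gg_0\oplus\gamma(\gg_+)=\gamma(\gg)$. By \eqref{eq:span}, $\varphi^0$ is constant.

Since $\chi\in\gg_+$, we have $\Ad_{kg}\chi=\Ad_g\chi$ for $k\in G_0$. It follows that
\[ m=\int_G\varphi^0(g)\Ad_g\chi\,\d g=\varphi^0\int_G\Ad_g\chi\,\d g=0, \]
because $\gg_+$ contains no non-zero invariant vector.
\end{proof}

When $G_0$ is trivial, the proof shows that $\varphi_x$ itself is constant:

\begin{cor}
Let $G$ be of complex type. If $X_h$ is invariant, then $h$ is invariant. In particular, every Casimir function on $M$ is $G$-invariant.
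\end{cor}

Theorem \ref{thm:A} fails for non-compact groups, as shown by an action of $\Rr$ on $\Rr^3$ in \cite[Section 3.2]{CF}. It also fails in higher degrees.

\begin{ex}
Let $K$ be a compact connected Poisson-Lie group with $\pi_K=r^R-r^L$ and $\chi\neq0$, for instance $SU(2)$ with the Lu-Weinstein structure. Let $G=K\times K$, with Poisson tensor $\pi_K\times(-\pi_K)$, act on $M=(K,\pi_K)$ by $(a,b)\cdot k=akb^{-1}$. Then \eqref{eq:split} holds with $Q=0$. So the action is Poisson and $\d_\pi$ vanishes on invariant multivector fields.

The trivector field $[r,r]^L$ is bi-invariant, and it is non-zero by Lemma \ref{lem:c}. It therefore defines a non-zero class in $H^3_\pi(M;G)$. However,
\[ \d_\pi r^L=[r^R-r^L,r^L]=-[r,r]^L, \]
so this class lies in the kernel of \eqref{eq:map}. Now take the product of $M$ with $\Rr^l$, carrying the zero Poisson structure and the trivial action. Wedging with $\partial_1\wedge\dots\wedge\partial_l$ gives a non-zero element of the kernel in degree $3+l$.
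\end{ex}

\begin{rem}
The map \eqref{eq:map} is injective in all degrees if $\chi=0$, by Lemma \ref{lem:average}, or if the action has a moment map, by Theorem \ref{thm:iso} below. For general actions, we leave degree two undecided.
\end{rem}

\section{Moment maps}\label{sec:moment}

Let $G^*$ be the simply connected dual group. Following Lu \cite{Lu1}, a \textbf{moment map} is a smooth map $\kappa:M\to G^*$ such that
\[ \xi_M=\pi^\sharp(\kappa^*\xi^L)\qquad(\xi\in\gg), \]
where $\xi^L$ now denotes the left-invariant $1$-form on $G^*$ determined by $\xi$. The action is \textbf{hamiltonian} if it has a moment map which is equivariant for the dressing action of $G$ on $G^*$.

\subsection{Invariant cohomology in the presence of a moment map}

Let $\kappa$ be a moment map. Denote by $\theta$ and $\sigma=\Ad_\kappa\theta$ the pullbacks of the left and right Maurer-Cartan forms of $G^*$. For $\xi\in\gg$, let $\theta_\xi$ and $\sigma_\xi$ be their components, so that $\xi_M=\pi^\sharp\theta_\xi$. Let $A(x)\in GL(\gg)$ be the transpose of $\Ad_{\kappa(x)}$, and define operators on $\X^\bullet(M)$ by
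\[ T_\xi P=\sum_b(A\xi,e_b)\,\Lie_{(e_b)_M}P. \]
These operators annihilate the invariant multivector fields. They are also null-homotopic, if one contracts with the \emph{right}-invariant forms:

\begin{lem}\label{lem:homotopy}
One has $\d_\pi i_{\sigma_\xi}+i_{\sigma_\xi}\d_\pi=T_\xi$.
\end{lem}

\begin{proof}
Both sides are derivations of degree zero, so it suffices to compare them on functions and vector fields. Put $A_b=(A\xi,e_b)$, so that $\sigma_\xi=\sum A_b\theta_{e_b}$ and $\pi^\sharp\sigma_\xi=\sum A_b(e_b)_M$. On functions both sides are then equal to $\pi^\sharp\sigma_\xi$.

For any $1$-form $\al$ and any vector field $Y$ one has
\[ (\d_\pi i_\al+i_\al\d_\pi)Y=[\pi^\sharp\al,Y]+\pi^\sharp(i_Y\d\al), \]
as one checks for $\al=f_1\d f_2$. The Maurer-Cartan equation and the identity $Y(\Ad_\kappa)=\Ad_\kappa\circ\ad_{\theta(Y)}$ give
\[ \d\sigma(Y,W)=\Ad_\kappa[\theta(Y),\theta(W)]_*=Y(\Ad_\kappa)\,\theta(W). \]
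That is, $i_Y\d\sigma_\xi=\sum Y(A_b)\theta_{e_b}$. Consequently
\[ [\pi^\sharp\sigma_\xi,Y]+\pi^\sharp(i_Y\d\sigma_\xi)=\sum_b\Big([A_b(e_b)_M,Y]+Y(A_b)(e_b)_M\Big)=T_\xi Y. \qedhere \]
\end{proof}

\begin{thm}\label{thm:iso}
If the action has a moment map, then \eqref{eq:map} is an isomorphism in all degrees.
\end{thm}

\begin{proof}
We show that the quotient complex $\mathcal C=\X^\bullet(M)/\X^\bullet(M)^G$ is acyclic. Put
\[ \Delta=\sum_aT_{e_a}^2,\qquad H=\sum_ai_{\sigma_{e_a}}T_{e_a}. \]
By Lemma \ref{lem:homotopy}, each $T_\xi$ commutes with $\d_\pi$, and $\Delta=\d_\pi H+H\d_\pi$. Both $\Delta$ and $H$ annihilate invariant multivector fields, so they descend to $\mathcal C$. It is then enough to prove that $\Delta$ is bijective on $\mathcal C$.

For $P\in\X^l(M)$ define $\widetilde P(x,g)=(g_*P)(x)\in\wedge^lT_xM$. This identifies $\X^l(M)$ with the space of smooth maps $F$ on $M\times G$ such that $F(x,g)\in\wedge^lT_xM$ and
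\begin{equation}\label{eq:equivariance}
F(kx,kg)=k_*F(x,g)\qquad(k\in G).
\end{equation}
Invariant multivector fields correspond to maps that do not depend on $g$. The operator $\Lie_{\xi_M}$ becomes the derivative along the left-invariant vector field $\xi^L$. Hence $\Delta$ acts on $\widetilde P(x,\cdot)$ as the scalar operator
\[ \Delta_x=\sum_aU_{a,x}^2,\qquad U_{a,x}(g)=\big(A(g^{-1}x)e_a\big)^L(g). \]
The $U_{a,x}$ form a frame on $G$. So $\Delta_x$ is elliptic of index zero, and it has no term of order zero.

Consider the map
\begin{equation}\label{eq:elliptic}
C^\infty(G)\times\Rr\to C^\infty(G)\times\Rr,\qquad (F,c)\mapsto\Big(\Delta_xF+c,\int_GF\,\d g\Big).
\end{equation}
If $\Delta_xF+c=0$, evaluating at a maximum and at a minimum of $F$ gives $c=0$. Then $F$ is constant, by Hopf's maximum principle. So \eqref{eq:elliptic} is injective, and hence bijective. Its inverse depends smoothly on $x$, since the same is true on every Sobolev space.

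If $\Delta P$ is invariant, the same argument shows that $\widetilde P(x,\cdot)$ is constant, so $P$ is invariant. Thus $\Delta$ is injective on $\mathcal C$.

Given any $P$, there are unique smooth $F(x,g)$ and $c(x)$, with values in $\wedge^lT_xM$, such that
\[ \Delta_xF(x,\cdot)+c(x)=\widetilde P(x,\cdot),\qquad\int_GF(x,g)\,\d g=0. \]
Left translation by $k$ carries $U_{a,x}$ to $U_{a,kx}$. By uniqueness, $F$ satisfies \eqref{eq:equivariance} and $c$ is invariant. So $F=\widetilde{P_1}$ for a multivector field $P_1$ with $\Delta P_1+c=P$. Thus $\Delta$ is surjective on $\mathcal C$.
\end{proof}

\subsection{Existence of moment maps}

For a group of complex type, a whole moment map can be recovered from one hamiltonian.

\begin{thm}\label{thm:existence}
Let $G$ be of complex type. If $\chi_M$ is hamiltonian, then the action is hamiltonian.
\end{thm}

\begin{proof}
Let $X_h=\chi_M$. By Lemma \ref{lem:exp}, the invariant function $\log\overline{e^{-h}}$ is a Casimir. Adding it to $h$, we may assume that $\overline{e^{-h}}=1$. Then $\nu_x=e^{-\varphi_x}\d g$ is a probability measure on $G$ for each $x\in M$. We use Lemma \ref{lem:isotropic} with $t=1$ and $Z=0$, and we write $I_x$ for the subalgebra $I$. Note that
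\begin{equation}\label{eq:divnu}
\dv_{\nu_x}V_v(g)=-\eval{u_g,v},
\end{equation}
so that $I_x$ is the stabilizer of $\nu_x$.

\emph{Step 1: $I_x$ is conjugate to $\gg$.} At a maximum $g$ of $\varphi_x$ we have $u_g=\Ad_g\chi$, which has a non-zero component in every $\dd_i$. So no $\dd_i$ is contained in $I_x$. Since $\dd=\bigoplus\dd_i$, Lemma \ref{lem:rigid} gives $I_x=\gamma(\gg)$ for some $\gamma\in\Int(\dd)$. In particular, $I_x=I_x^\perp$ is spanned by the $u_g$.

Let $D$ be the simply connected group with Lie algebra $\dd\simeq\gg\otimes\Cc$. The connected subgroup $K\subset D$ with Lie algebra $\gg$ is maximal compact and is the normalizer of $\gg$. So the conjugates of $\gg$ form the contractible manifold $S=D/K$, and we have a map
\[ \lambda:M\to S,\qquad x\mapsto I_x. \]
The $u_g$ depend smoothly on $x$ and their span has constant dimension. So $\lambda$ is smooth as a map into the Grassmannian of $\dd$, and hence as a map into the orbit $S$. It is $G$-equivariant, because $\varphi_{kx}(g)=\varphi_x(k^{-1}g)$.

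\emph{Step 2: the map $\lambda$ generates the action.} By Lemma \ref{lem:dressing}, the $V_v$ integrate to a left action of $D$ on $G$, in which $K$ acts by left translations. For $s=aK\in S$, define a smooth function $\beta$ on $S\times G$ by
\[ \nu^s:=a_*(\d g)=e^{-\beta(s,g)}\d g. \]
This is the only probability measure invariant under the transitive group $aKa^{-1}$. Hence $\nu_x=\nu^{\lambda(x)}$, that is, $h(g^{-1}x)=\beta(\lambda(x),g)$.

At $s=\lambda(x)$, identify $T_sS$ with $\dd/I_x$ by $v\mapsto\frac{\d}{\d\tau}\big|_0\exp(\tau v)s$. The pairing then identifies $T_s^*S$ with $I_x$. Differentiating $\nu^{\exp(\tau v)s}=\exp(\tau v)_*\nu^s$ shows that the derivative of $\beta(\cdot,g)$ along $v$ is $\dv_{\nu^s}V_v(g)$. By \eqref{eq:divnu}, $\d_s\beta(\cdot,g)=-u_g$, and so $\al_g=-\lambda^*u_g$.

The $u_g$ span $I_x$. So \eqref{eq:relations} gives $j\lambda^*u=-y$ and $Q^\sharp\lambda^*u=-\xi_M(x)$ for every $u=\xi+\eps y\in I_x$. By \eqref{eq:sharp},
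\begin{equation}\label{eq:lambda}
\pi^\sharp\lambda^*u=-(pu)_M(x)\qquad(u\in I_x).
\end{equation}

\emph{Step 3: passing from $S$ to $G^*$.} The inclusion $\bb\subset\dd$ integrates to a homomorphism $G^*\to D$. Since $V_v(e)=p(v)$, it follows from \eqref{eq:span} that $p$ maps every conjugate of $\gg$ isomorphically onto $\gg$. So $\bb$ is complementary to all these conjugates, and the $G^*$-orbits in $S$ are open. Hence $a\mapsto a^{-1}K$ is a covering $G^*\to S$, and therefore a diffeomorphism. It identifies the action of $G$ on $S$ with the dressing action (\cite{LW}).

This diffeomorphism sends the left-invariant vector field of $b\in\bb$ to the class of $-b$. As $\eval{u,b}=\eval{pu,b}$, it pulls the covector $u$ back to $-(pu)^L$. Let $\kappa:M\to G^*$ be the equivariant map corresponding to $\lambda$. Then \eqref{eq:lambda} reads $\pi^\sharp\kappa^*(pu)^L=(pu)_M$. Since $p(I_x)=\gg$, the map $\kappa$ is a moment map.
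\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first assertion and (i)$\Rightarrow$(ii) are Theorem \ref{thm:iso}, and (ii)$\Rightarrow$(iii) is obvious. Assume (iii) and take an invariant volume form $\mu$. Then $X_\mu=Y+X_h$ with $Y$ invariant. By \eqref{eq:Z}, $X_h=(Z_\mu-Y)-\frac12\chi_M$, and Lemma \ref{lem:exp} gives (iv). Finally, (iv)$\Rightarrow$(i) is Theorem \ref{thm:existence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $G$ is of complex type and $\mod(M)=0$, then condition (iii) of Theorem \ref{thm:B} holds, so the action is hamiltonian.

If $G$ is not of complex type, the group $M=G/G_+$ has positive dimension. Let $r_0$ be the projection of $r$, and give $M$ the Poisson tensor $\pi=r_0^R-r_0^L$. The action of $G$ by left translations is Poisson, by \eqref{eq:split}. The adjoint character defined by $r_0$ is the projection of $\chi\in\gg_+$, so it is zero. Computing as in \eqref{eq:Z}, both $r_0^R$ and $r_0^L$ contribute zero to the modular vector field of the Haar measure. So $M$ is unimodular. But $\pi$ vanishes at the identity and the action is transitive, so there is no moment map.
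\end{proof}

\section{Reduction}\label{sec:reduction}

\subsection{Poisson quotients}

Suppose that the action is free, and let $\rho:M\to M/G$ be the quotient map. Let $H^1_{\proj,\pi}(M)$ be the space of projectable Poisson vector fields modulo the hamiltonian vector fields of invariant functions. For compact $G$, the class introduced in \cite[Section 3.2]{CF} is
\[ \mod(M,G)=[X_\mu]\in H^1_{\proj,\pi}(M), \]
where $\mu$ is any invariant volume form.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix an invariant volume form $\mu$.

(i) By \eqref{eq:Z}, the image of $\mod_\inv(M)$ in $H^1_\pi(M)$ is $\mod(M)+\frac12[\chi_M]$. Now apply Theorem \ref{thm:A}.

(ii) If $X_\mu=X_h$, then $X_h=Z_\mu-\frac12\chi_M$. By Lemma \ref{lem:exp}, $Z_\mu$ has the invariant hamiltonian $\frac12\log\overline{e^{2h}}$, and $\chi_M$ is hamiltonian. The converse follows from \eqref{eq:Z}.

(iii) Let $\nu$ be the fiber integral of $\mu$, and let $f\in C^\infty(M/G)$. The vector field $X_{f\circ\rho}$ projects to $X_f$. Moreover, $\Lie_{X_{f\circ\rho}}\mu=Z_\mu(f\circ\rho)\mu$, and the coefficient is an invariant function. Integrating over the fibers shows that $Z_\mu$ projects to $X_\nu$. So $\mod_\inv(M)$ maps to $\mod(M/G)$.

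If $\mod(M)=0$ and $\chi=0$, then $X_\mu=Z_\mu$ has an invariant hamiltonian by (ii), so $\mod(M,G)=0$. Conversely, suppose $X_\mu=X_f$ with $f$ invariant. Then $\mod(M)=0$, and $X_\mu=Q^\sharp\d f$ is invariant. By \eqref{eq:Z}, $\chi_M$ is invariant, so $[\xi,\chi]_M=0$ for all $\xi\in\gg$. As the action is free, $\chi$ is central. Since $\chi\in\gg_+$, it follows that $\chi=0$.
\end{proof}

The implication $\mod(M)=0\Rightarrow\mod(M/G)=0$ already follows from fiber integration. What Theorem \ref{thm:D} adds is that it always passes through the vanishing of $\mod_\inv(M)$, whereas $\mod(M,G)$ may well be non-zero.

\begin{ex}
Let $G$ be a non-trivial compact semisimple group with the Lu-Weinstein structure, acting freely and in a Poisson fashion on a symplectic manifold $M$. An example is the symplectic double $M=G_\Cc$ (\cite{LW,Lu1}). Since $M$ is unimodular, we have $\mod_\inv(M)=0$. By Theorems \ref{thm:B} and \ref{thm:C}, the action is hamiltonian and $H^\bullet_\pi(M;G)$ is the de Rham cohomology of $M$. Nevertheless $\mod(M,G)\neq0$, because $\chi\neq0$.
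\end{ex}

\subsection{Hamiltonian quotients}

In this last subsection $G$ is any connected Poisson-Lie group. Consider a proper and free hamiltonian action, with moment map $\kappa$ and hamiltonian quotient $M//G=\kappa^{-1}(e)/G$.

Take the Poisson vector fields that are tangent to $\kappa^{-1}(e)$ and whose restriction to it is projectable. The space $H^1_{\pi,\proj}(\kappa)$ is their quotient by the $X_f$ with $f|_{\kappa^{-1}(e)}$ invariant. It is proved in \cite[Section 3.3]{CF} that there is a class $\mod_G(M)\in H^1_{\pi,\proj}(\kappa)$ which maps to $\mod(M)\in H^1_\pi(M)$ and to $\mod(M//G)\in H^1_\pi(M//G)$. The vanishing result given there, for compact groups acting by Poisson diffeomorphisms, holds without either hypothesis:

\begin{prop}
The map $H^1_{\pi,\proj}(\kappa)\to H^1_\pi(M)$ is injective. Hence $\mod_G(M)=0$ if and only if $\mod(M)=0$, and in that case $\mod(M//G)=0$.
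\end{prop}

\begin{proof}
Suppose that $X_h$ is tangent to $\kappa^{-1}(e)$. Along this submanifold we have, for all $\xi\in\gg$,
\[ \xi_M(h)=\pi(\kappa^*\xi^L,\d h)=-\xi^L(\d\kappa\cdot X_h)=0. \]
Since $G$ is connected, $h|_{\kappa^{-1}(e)}$ is invariant. So the class of $X_h$ in $H^1_{\pi,\proj}(\kappa)$ is zero.
\end{proof}

\end{document}
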